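\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\gl}{\mathfrak{gl}_{1|1}}
\newcommand{\T}{\mathcal T}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\ctm}{\mathrm{CT}^-}
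\newcommand{\ctt}{\widetilde{\mathrm{CT}}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\bl}{{\bullet}}
\newcommand{\cupb}{\mathrm{Cup}}
\newcommand{\capb}{\mathrm{Cap}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Quantum $\gl$ and the minus version of tangle Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minus version of Petkova--V\'ertesi tangle Floer homology is a tangle invariant. From it we obtain a categorification of the $U_q(\gl)$ Reshetikhin-Turaev functor on all oriented tangles, with no auxiliary tensor factor and no scalar correction. The categories carry functors for both odd generators, which satisfy lifts of the defining relations and commute with every tangle functor.
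\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Three things to lift}

Applied to the vector representation $V$ of $U_q(\gl)$, the Reshetikhin-Turaev construction produces:
\begin{enumerate}
\item a tensor product $V_P$ of copies of $V$ and $V^*$ for each sign sequence $P$;
\item a linear map $\RT(\T)$ for each oriented tangle $\T$, compatible with composition;
\item an action of $U_q(\gl)$ on each $V_P$, commuting with all of these maps.
\end{enumerate}
A $(1,1)$-tangle acts by the Alexander polynomial of its closure. One would therefore like a local form of knot Floer homology that lifts all three items at once.

The closest result is due to Ellis, Petkova and V\'ertesi \cite{EPV}. They decategorified the bimodules $\ctt(\TT)$ that \cite{PV} attaches to a decomposition $\TT$ of a tangle, and they constructed bimodules for the generators $E$ and $F$. Two discrepancies remain. Their Grothendieck group is $V_P\otimes L(\lambda_P)$, where $L(\lambda_P)$ is an auxiliary $2$-dimensional representation. And the map induced by $\ctt(\TT)$ carries a factor $(1-q^{-2})^{|\TT|}$, which depends on the decomposition.

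Other constructions reach $V_P$ itself, but lift only part of the list. Manion \cite{Man} matched the elementary bimodules of Ozsv\'ath and Szab\'o \cite{OSz} with the Reshetikhin-Turaev maps on $V_P$. That work concerns tangles without closed components and has no categorical quantum group action. Lauda and Manion \cite{LM} added bimodules for $F$ and $(q^{-1}-q)EK$ on $V^{\otimes n}$. Chang and Manion \cite{CM} showed that the action of one odd generator commutes with the two-strand crossing bimodules. Sartori \cite{Sar}, Tian \cite{Tian}, and recently Oblomkov and Rozansky \cite{OR} categorify $V^{\otimes n}$ with forms of the quantum group action. They treat neither $V^*$ nor cups and caps.

\subsection{Restoring the variables}

The bimodule $\ctt(\TT)$ comes from a richer one, $\ctm(\TT)$, over dg algebras $A^-(P)$, by setting polynomial variables to zero. For a link, $\ctm$ recovers the minus version of knot Floer homology tensored with a $2$-dimensional space \cite[Theorem 1.1]{PV2}. Petkova and V\'ertesi left the invariance of $\ctm$ open \cite[Section 1.1]{PV} (see also \cite{PV2,PW}), and we know of no later proof. Our first result settles it.

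\begin{thmA}
If $\TT$ and $\TT'$ are decompositions of isotopic oriented tangles, then $\ctm(\TT)$ and $\ctm(\TT')$ are bigraded homotopy equivalent as type $\mathit{DA}$ bimodules. A trivial tangle gives the identity bimodule.
\end{thmA}

Each variable contributes $(1-q^{-2})^{-1}$ to the Euler characteristic, and this removes the scalar factor. To remove $L(\lambda_P)$ we pass to a subcategory. For $P\in\{\pm1\}^n$, the algebra $A^-(P)$ has idempotents $e_\bs$ indexed by the subsets of $[n]=\{0,\dots,n\}$. Let $\cD(P)$ be the derived category of bigraded dg modules $N$ whose homology in Alexander degrees $\ge j$ is finite dimensional for every $j$. Let $\cC(P)\subset\cD(P)$ consist of those $N$ for which $e_\bs N$ is acyclic whenever $0\in\bs$. Put $\LL=\mathbb Z((q^{-1}))$.

\begin{thmB}
For every oriented tangle $\T$, possibly with closed components, $\ctm$ induces an exact functor $\CT(\T):\cC(\partial^1\T)\to\cC(-\partial^0\T)$. Up to isomorphism, it depends only on the isotopy class of $\T$, it is the identity for a trivial tangle, and $\CT(\T\circ\T')\cong\CT(\T)\,\CT(\T')$.

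The group $K_0(\cC(P))$ is a free $\LL$-module of rank $2^n$. There are isomorphisms
\[
K_0(\cC(P))\otimes_\LL\mathbb C((q^{-1}))\cong V_P
\]
under which $[\CT(\T)]=\RT(\T)$ for every $\T$.
\end{thmB}

The quantum group acts on these same categories.

\begin{thmC}
There are exact endofunctors $\sE,\sF$ of each $\cC(P)$ which act on $V_P$, under the isomorphisms of Theorem B, as $E$ and $(q-q^{-1})K^{-1}F$. They satisfy $\sE^2\cong0\cong\sF^2$. There are a functor $G$ and functorial distinguished triangles
\[
\sE\sF\to\id\to G\xrightarrow{+1},\qquad\qquad \kappa^2\to G\to\sF\sE\xrightarrow{+1},
\]
where $\kappa^2$ is a grading shift in each weight and acts on $V_P$ as $K^{-2}$. For every oriented tangle $\T$,
\[
\sE\,\CT(\T)\cong\CT(\T)\,\sE,\qquad \sF\,\CT(\T)\cong\CT(\T)\,\sF.
\]
\end{thmC}

The triangles say that $[\sE][\sF]+[\sF][\sE]=1-K^{-2}$, which is the commutator relation of $U_q(\gl)$. As in \cite{Tian,LM,OR}, one generator is rescaled by $q-q^{-1}$. The element $F$ itself is the class of a shift of $\sF\otimes\F_2[U]$. Our categories are larger than the compact derived categories of \cite{EPV}, because closed components produce infinite dimensional homology. Theorem A concerns the actions of the two boundary algebras, and does not record variables on closed components.

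The proof of Theorem A takes the invariance of $\ctt$ as input, and uses it only to count generators of minimal models. When variables are attached to all basepoints, the differential squares to a nonzero polynomial. For trivial tangles, cups and caps, this curvature and the gradings force the rest of the bimodule. What remains is to commute cups and caps past each other, which we do with a Mackey filtration.

Several tools are borrowed. Curved link Floer complexes, and the maps obtained by differentiating their differentials, appear in Zemke's work \cite{Zem}, which builds on Sarkar's \cite{Sark}. Recognizing the identity bimodule from its generators and gradings is an idea from \cite{LOT}. Our model for a cup follows the maximum bimodule of \cite{OSz}. The bimodules that add or remove a black strand at the bottom, with their filtrations and their triangle, are the minus analogues of those in \cite{EPV}; see \cite{Kh,MR} for the general framework.

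\subsection{Outline}

Section \ref{sec:prelim} fixes algebraic conventions. Section \ref{sec:tfh} describes $\ctm$ in the form we need, and states the two theorems that we quote. Theorem A occupies Subsections \ref{ss:mackey} through \ref{ss:inv}. Theorems B and C follow in Subsections \ref{ss:EF} and \ref{ss:K0}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gradings and modules}

We work over $\F=\F_2$. Bidegrees are written $(M,2A)$, and $2A$ is called the internal degree. Differentials have bidegree $(-1,0)$. The shift $\langle i,j\rangle$ raises bidegrees by $(i,j)$, and $W=\F\oplus\F\langle-1,-2\rangle$.

A bigraded space has \emph{finite type} if its part in internal degrees $\ge j$ is finite dimensional for every $j$. It then has an Euler characteristic $\chi=\sum(-1)^Mq^{2A}\dim\in\LL$. A finite type space with $\chi=0$ takes the form $Y\oplus Y\langle1,0\rangle$ after adding another space of that form. Hence $\chi$ identifies $\LL$ with the Grothendieck ring of complexes with finite type homology. In particular $\LL$ acts on $K_0(\cD(P))$ and $K_0(\cC(P))$.

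We regard algebras with idempotents as dg categories, with products $\cA(x,y)\otimes\cA(y,z)\to\cA(x,z)$. A module has components $N(x)$, and a bimodule has components $N(x,y)$. A module is \emph{flat} if tensoring with it preserves acyclicity. Unless stated otherwise, $\simeq$ denotes isomorphism in the derived category. Type $\mathit{DA}$ bimodules and their morphisms are as in \cite{LOT}. They are taken over the $\F$-span of the idempotents, and are not required to be bounded.

\subsection{Quantum $\gl$ and a basis for $V_P$}\label{ss:rep}

We use the conventions of \cite[Section 2.3]{EPV}, with scalars extended to $\mathbb C((q^{-1}))$. Thus $E^2=F^2=0$ and $EF+FE=(K-K^{-1})/(q-q^{-1})$. Let $P$ have $n_+$ plus signs and $n_-$ minus signs. Put
\[
\nu_j=P_1+\dots+P_j,\qquad \nu=\nu_n,\qquad \varepsilon_j=P_1\cdots P_j.
\]
Then $V_P$ is the exterior algebra on $e_1,\dots,e_n$. The element $K$ acts by $q^\nu$, the element $E$ by contraction with $e_j\mapsto\varepsilon_{j-1}q^{\nu_j-\nu}$, and the element $F$ by left multiplication with $\ell_F=\sum_j\varepsilon_jq^{\nu_{j-1}}e_j$. On the $d$-th exterior power, the Cartan element $h_2$ has eigenvalue $h=d-n_-$. Tangle maps preserve $h$.

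Set $\ell_j=-P_je_j+q^{-P_{j+1}}e_{j+1}$ for $1\le j<n$, and $\ell_n=-P_ne_n$. The increasing wedge products $\ell_I$, for $I\subseteq\{1,\dots,n\}$, form a basis of $V_P$ (compare \cite{Man}). Direct substitution, using $[\nu_j]_q-q^{-P_j}[\nu_{j-1}]_q=P_jq^{\nu_{j-1}}$, gives
\begin{equation}\label{eq:ell}
E\ell_j=0\ \ (j<n),\qquad E\ell_n=-\varepsilon_n,\qquad \ell_F=-\sum_{j=1}^n\varepsilon_j[\nu_j]_q\,\ell_j.
\end{equation}

The space $V_P\otimes L(\lambda_P)$ is the exterior algebra on $e_1,\dots,e_{n+1}$. The basis used in \cite{EPV} consists of the wedge products of vectors that we denote by $\hat\ell_0,\dots,\hat\ell_n$. Let $\mathrm{pr}$ be the projection to $V_P$ which sets $e_{n+1}=0$. We need only two facts: $\mathrm{pr}(\hat\ell_j)=\ell_j$ for $j\ge1$, and $\mathrm{pr}$ intertwines $\RT(\T)\otimes\id$ with $\RT(\T)$. Tangles are read from right to left, so that $\RT(\T):V_{\partial^1\T}\to V_{-\partial^0\T}$ is the map called $Q(\T^{rot})$ in \cite{EPV}.

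\section{Tangle Floer homology}\label{sec:tfh}

\subsection{The strand category}

A \emph{word} is a finite sequence of black letters $\bl$ and pairwise distinct red letters, read from bottom to top. Its \emph{weight} is the number of black letters. It is \emph{sparse} if no two black letters are adjacent. The word $xy$ is $x$ with $y$ placed on top.

Let $x,y$ be words of weight $k$ with the same red letters, possibly in different orders. A \emph{diagram} with left end $x$ and right end $y$ is a bijection $\sigma\in S_k$ between their black letters. Let $c_r(\sigma)$ be the number of black strands that lie below the red letter $r$ at one end and above it at the other. Let $\bH(x,y)$ be the free module on the diagrams, over the polynomial ring with a variable $u_r$ for each red letter. For words of different weights, $\bH(x,y)=0$.

The nilCoxeter dg algebra has a basis $T_\sigma$, $\sigma\in S_k$. Basis elements multiply by composition when inversion numbers add, and to zero otherwise. The differential $dT_\sigma$ is the sum of the $T_{\sigma'}$ with $\sigma'$ covered by $\sigma$ in the Bruhat order. The embedding
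\[
\sigma\mapsto\prod_ru_r^{c_r(\sigma)/2}\,T_\sigma
\]
gives $\bH$ a differential and products. In pictures, a black bigon is zero, and a bigon between a black strand and $r$ is $u_r$. The \emph{multiplicity at $r$} of a monomial times $\sigma$ is $c_r(\sigma)$ plus twice the exponent of $u_r$. It is additive under products and preserved by $d$.

Let $\bA_n$ be the dg category of words with red letters $1,\dots,n$ in this order, and let $R=\F[u_1,\dots,u_n]$. For a sign sequence $P$, put
\[
\cA(P)=\bA_n/(u_i:P_i=-1).
\]
An element with permutation $\sigma$ and multiplicities $w_i$ has $M=\inv(\sigma)-\sum_{P_i=1}w_i$ and $2A=-\sum_iP_iw_i$. Sparse words correspond to subsets $\bs\subseteq[n]$, and the full subcategory on them is $A^-(P)$. The identity of any other word is the differential of a crossing of two adjacent black strands. So every module is acyclic on such words, and $\cA(P)$ and $A^-(P)$ have the same derived category.

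\subsection{Bimodules associated to tangles}\label{ss:bimod}

Let $\TT=(\T_1,\dots,\T_p)$ be a decomposition into trivial tangles, crossings, cups and caps, drawn as in \cite[Section 3.2]{EPV}. Each $\T_i$ is cut into an odd piece $2i-1$ and an even piece $2i$. A cup opens to the left and lies in the odd piece. A cap opens to the right and lies in the even piece. A crossing lies in the even or the odd piece according to its type. We add on the left an even piece $0$ of straight strands. In each piece the tangle consists of red \emph{segments}, and a semicircle counts as two segments.

\emph{Column} $j$, for $1\le j\le2p$, is the line between pieces $j-1$ and $j$. It carries one point in each interval of its complement in the tangle projection. Each \emph{gap} between consecutive points contains the ends of exactly two segments.

Fix words $x,y$ for the far left and far right. Assign each point of each column to one of the two adjacent pieces, so that every piece has a word at each end, and then choose a diagram in every piece. Call the result a \emph{generator}. Let $\bM(\TT)(x,y)$ be free on the generators, over the polynomial ring with one variable for each segment.

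To define the differential, consider a column with points $0,\dots,l$. Each of the two adjacent pieces has a word at its far end. On an oriented circle, list the far word of the even piece from bottom to top, and then that of the odd piece from top to bottom. A generator joins each point $i$ to a black letter $g(i)$, and we draw a dot at $(i,g(i))$ on the cylinder $[0,l]\times S^1$. Each segment gives a \emph{marking}, whose coordinates are its gap and its far end. Suppose $i<j$ and the rectangle $[i,j]\times[g(j),g(i)]$ has no dot in its interior. It then contributes the generator with $g(i)$ and $g(j)$ exchanged, multiplied by the variables of the markings it contains.

A rectangle whose arc lies inside one far word belongs to that piece. It is counted once, even if it is visible from two columns. These rectangles give an operator $d_j$ on piece $j$, which is $d$ for even $j$ and the transpose of $d$ for odd $j$. The other rectangles of column $j$ give an operator $\mu_j$. We set
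\[
D=\sum_jd_j+\sum_j\mu_j.
\]

The term of a column operator for points $i<j$ multiplies the even piece, at that column, by an element $\alpha$. It acts on the odd piece by the transpose of multiplication by an element $\beta$. If $i$ and $j$ are assigned to different pieces, then each of $\alpha,\beta$ moves one black strand between $i$ and $j$. Otherwise the term occurs only if all of $i,\dots,j$ are assigned to one piece. On that side the element is the transposition of $i$ and $j$, and on the other side it is the product of the variables of that side between $i$ and $j$. In all cases, $\alpha$ and $\beta$ have positive multiplicity at each of their segments between $i$ and $j$.

Let $o$ be any orientation of the tangle. A segment is an $O$ if it points right in an even piece or left in an odd piece, and it is an $X$ otherwise. Every gap contains one of each. For a generator with diagrams $\sigma_j$, multiplied by a monomial, define
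\[
M_o=\sum_j(-1)^j\Big(\inv(\sigma_j)-\sum_{r\text{ an }O}c_r(\sigma_j)\Big)-2(\text{degree in the $O$ variables}).
\]
We call the collection of all $M_o$ the \emph{multigrading}. Every variable has degree $-2$ in the grading $\Delta=M_o+M_{-o}$. So $\bM(\TT)(x,y)$ is finite dimensional in each $\Delta$-degree.

\begin{lemma}\label{lem:curv}
The operator $D$ satisfies the Leibniz rule for the actions on the two outer pieces, and it lowers each $M_o$ by one. Moreover $D^2=\sum u_ru_{r'}$, summed over all gaps, where $r,r'$ are the two segments in the gap.
\end{lemma}

\begin{proof}
By associativity, the $\mu_j$ commute with each other and with the outer actions. This gives the Leibniz rule, and shows that $D^2=\sum_j(d_{j-1}+d_j+\mu_j)^2$. Each summand is computed on one cylinder, by the usual argument for grids \cite{MOST}. A juxtaposition of two empty rectangles that changes the generator has exactly two decompositions. One that fixes the generator is an annulus $[i,i+1]\times S^1$, and each such annulus occurs once.

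Each $d_j$ has degree $-1$. Between points $i<j$ there are $j-i-1$ points and $j-i$ segments of type $O$. So the degrees of $\alpha$ and $\beta$ add up to $(j-i-1)-(j-i)$ in the first case above, and to $(2(j-i)-1)-2(j-i)$ in the second.
\end{proof}

Differentiating the formula for $D^2$ with respect to a variable $u_r$ shows that
\begin{equation}\label{eq:deriv}
\Big[D,\frac{\partial D}{\partial u_r}\Big]=\sum_{r'\text{ sharing a gap with }r}u_{r'}.
\end{equation}

\subsection{Dictionary and known results}

Now use the given orientation $o$ of the tangle, and set all $X$ variables to zero. The result is a dg bimodule $\cM(\TT)$ over $(\cA(-\partial^0\T),\cA(\partial^1\T))$. On sparse words it is $A^-\boxtimes\ctm(\TT)$, in the grid description of \cite[Section 2.2.2]{PV2}. Here $\mu_1$ is the map $\delta^L$, and the variables of the left algebra are those of piece $0$. By construction,
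\[
\cM(\TT,\TT')=\cM(\TT)\otimes_\cA\cM(\TT').
\]

The bigrading is $(M_o,M_o-M_{-o})$ plus a constant depending only on $\TT$. If $\TT$ has no crossings, each left-pointing odd segment adds $(-1,-1)$ to this constant, and each left-pointing even segment outside piece $0$ adds $(0,-1)$.

As a graded left module,
\[
\cM(\TT)(-,y)=\bigoplus_{\bt\text{ sparse}}\cA(-,\bt)\otimes C(\bt,y).
\]
The \emph{generator complex} $C$ is obtained by deleting piece $0$ and $\mu_1$. It is free of finite rank over the $O$ variables of pieces $1,\dots,2p$, and the number of these is the size $|\TT|$. Setting them to zero gives the chain complex $\widetilde C(\bt,\bs)=e_\bt\ctt(\TT)e_\bs$.

\begin{theorem}[\cite{PV}; see {\cite[Section 3.5]{EPV}}]\label{thm:PV}
If $\TT,\TT'$ are decompositions of isotopic tangles and $|\TT|\ge|\TT'|$, then $\ctt(\TT)$ is bigraded homotopy equivalent to $\ctt(\TT')\otimes W^{\otimes(|\TT|-|\TT'|)}$ as a type $\mathit{DA}$ bimodule.
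\end{theorem}

\begin{theorem}[{\cite[Theorem A and Section 4.2]{EPV}}]\label{thm:EPV}
Let $\TT$ decompose a tangle $\T$ with $m$ left and $n$ right endpoints. In the bases $\hat\ell_{[n]\setminus\bs}$ and $\hat\ell_{[m]\setminus\bt}$, the map
\[
q^{(m-n)/2}(1-q^{-2})^{|\TT|}\,\RT(\T)\otimes\id_{L(\lambda_P)}
\]
has matrix entries $\chi(\widetilde C(\bt,\bs))$.\footnote{The last equation of \cite[Section 4.2]{EPV} has $1-q^2$. The statement of their Theorem A and their computations have $1-q^{-2}$.}
\end{theorem}

\section{Proofs of the main results}

\subsection{Induction and restriction at the two ends}\label{ss:mackey}

We begin with the homology of $\bA_n$. The answer should be compared with the algebra of \cite{OSz}, with occupied and empty positions exchanged. A different strands algebra is treated in \cite{MMW}.

\begin{lemma}\label{lem:B}
The homology $B=H(\bA_n)$ is concentrated in inversion number $0$. For words $x,y$ of weight $k$, the module $B(x,y)\cong R/(\xi_1,\dots,\xi_{k-1})$ is generated by the identity permutation. Here $\xi_j$ is the product of the $u_r$ such that $r$ lies between black letters $j$ and $j+1$ in both $x$ and $y$.
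\end{lemma}

\begin{proof}
Let $a_r$ and $b_r$ be the numbers of black letters below $r$ in $x$ and in $y$. Then
\[
c_r(\sigma)=a_r+b_r-2\,\#\{i\le a_r:\sigma(i)\le b_r\}.
\]
Fix all the multiplicities. The resulting summand, if nonzero, is the span in the nilCoxeter algebra of a set $\Sigma\subseteq S_k$ defined by inequalities
\[
\#\{i\le a_r:\sigma(i)\le b_r\}\ge\beta_r.
\]
This set contains the identity. Keep a minimal collection of the inequalities that defines it.

Suppose some $j\in\{1,\dots,k-1\}$ is missing from the remaining $a_r$, or from the remaining $b_r$. Then $\Sigma$ is stable under multiplication by the simple transposition $s_j$ on the corresponding side. Since $dT_{s_j}=1$, multiplication by $T_{s_j}$ contracts the summand.

Otherwise we claim that $\Sigma=\{1\}$. Suppose inductively that inequalities at $(1,1),\dots,(j-1,j-1)$ force $\sigma(i)=i$ for $i<j$, where $j<k$. Any other inequality with $\min(a_r,b_r)<j$ would be redundant. The pairs $(a_r,b_r)$ form a chain, and $j$ occurs in both coordinates, so the next pair is $(j,j)$. Its inequality is redundant unless $\beta_r=j$, so it forces $\sigma(j)=j$. This proves the claim.

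Finally, the boundaries in inversion number $0$ are generated by the elements $d(s_j)=\xi_j$.
\end{proof}

For two red letters $a,b$, let $\omega=\bl ab$ and $\omega'=ab\bl$. Let $\rho\in\bH(\omega,\omega')$ and $\rho'\in\bH(\omega',\omega)$ be the unique diagrams. Define
\[
\Omega=(\omega\oplus\omega',\ \rho+\rho').
\]
This means that $N(x\Omega)=N(x\omega)\oplus N(x\omega')$, with the action of $\rho+\rho'$ added to the differential. Note that $(\rho+\rho')^2=u_au_b$, which vanishes in $\cA$ when $a$ and $b$ have opposite signs. We define four bimodules by their components at $(x,y)$:
\[
E^\up=\cA(x,y\bl),\qquad F^\up=\cA(x\bl,y),\qquad \cupb^\up=\cA(x,y\Omega),\qquad \capb^\up=\cA(x\Omega,y).
\]
Placing the extra letters at the bottom defines $E^\dn,F^\dn,\cupb^\dn,\capb^\dn$. Let $X_i$ be the bimodule $\bH(x,y)$ in which red letters $i$ and $i+1$ are exchanged, with the variables of negative strands set to zero. Let $\kappa$ be the diagonal bimodule, shifted by $\langle k-n_+,-\nu\rangle$ in weight $k$.

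In the next lemma, juxtaposition is the derived tensor product. Two bimodules \emph{commute} if their two products, taken over the appropriate sign sequences, are isomorphic in the derived category.

\begin{lemma}\label{lem:mackey}\leavevmode
\begin{enumerate}
\item The bimodules $\cupb$ are right flat, the bimodules $\capb$ are left flat, and the bimodules $E,F$ are flat on both sides.
\item Each of the four top bimodules commutes with each of the four bottom bimodules, except for two pairs. For these there are distinguished triangles
\[
E^\up F^\dn\to F^\dn E^\up\to\kappa\xrightarrow{+1},\qquad E^\dn F^\up\to F^\up E^\dn\to\kappa\xrightarrow{+1}.
\]
\item At either end, $EE\simeq0\simeq FF$, and there is a distinguished triangle $EF\to\cA\to FE\xrightarrow{+1}$.
\item At either end, $E$ and $F$ commute with $X_i$.
\item The inclusion $\cA(x,y)\otimes\End(\Omega)\to\cA(x\Omega,y\Omega)$ is a quasi-isomorphism.
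\end{enumerate}
Parts (1) and (5) remain true if only one of $u_a,u_b$ is set to zero and all other variables are kept.
\end{lemma}

\begin{proof}
We use the left-right and top-bottom symmetries freely. Split the red letters into a lower and an upper set. Let $y$ be a word in the lower set and $z$ a word of weight one in the upper set. For a black letter $j$ of $x$, let $x_j''$ be the subword formed by $j$ and the upper red letters, and let $x'_j$ be the complementary subword. Let $\sh_j\in\bH(x,x_j'x_j'')$ move $j$ to the top and keep the other black letters in order. Sorting diagrams by the origin of the black letter of $z$ gives
\begin{equation}\label{eq:shuffle}
\bH(x,yz)=\bigoplus_j\sh_j\cdot\big(\bH(x'_j,y)\otimes\bH(x''_j,z)\big),
\end{equation}
since these products create no bigons. The differential can only move $j$ upwards. So \eqref{eq:shuffle} is a finite filtration whose quotients are representable in both $y$ and $z$. This proves right flatness of $E$ and $\cupb$. As a left module $E$ is representable, so (1) follows. By \eqref{eq:shuffle}, both $E^\up\otimes X_i$ and $X_i\otimes E^\up$ are the bimodule of diagrams from $x$ to $y\bl$, which proves (4).

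For (3), the bimodule $E^\up E^\up=\cA(x,y\bl\bl)$ is acyclic, and so is $F^\up F^\up$. In $F^\up E^\up=\cA(x\bl,y\bl)$, the diagrams joining the two added letters span a copy of $\cA$. Let $\tau_0$ be the crossing of the top two letters of a word $w\bl\bl$. By \eqref{eq:shuffle}, the map $f\otimes g\mapsto(f\bl)\tau_0(g\bl)$ identifies $E^\up\otimes F^\up$ with the span of the other diagrams. Since $d\tau_0=1$, this exhibits $F^\up E^\up$ as the cone of the multiplication map $E^\up F^\up\to\cA$.

For (2), let $Z,Z'\in\{\bl,\Omega\}$ be the objects added at the bottom and at the top. If both are added on the right, both products are $\cA(x,ZyZ')$, by (1). The same holds on the left. Now suppose $Z$ is added on the left, giving a bimodule $\mathrm{Res}_Z$, and $Z'$ on the right, giving $\mathrm{Ind}_{Z'}$. By \eqref{eq:shuffle}, both $\cA(x,yz)$ and $\cA(Zx,yz)$ are flat in the variable $z$. Replacing the module $Z'$ by a flat resolution therefore changes neither of them up to quasi-isomorphism, and it makes $\mathrm{Ind}_{Z'}$ left flat. Hence
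\[
\mathrm{Res}_Z\,\mathrm{Ind}_{Z'}\simeq\cA(Zx,yZ').
\]
By \eqref{eq:shuffle} again, the diagrams in which the black letters of $Z$ and $Z'$ are not joined span the sub-bimodule $\mathrm{Ind}_{Z'}\otimes\mathrm{Res}_Z$. The quotient is spanned by the diagrams with one long strand from bottom to top. If $Z=Z'=\bl$, deleting that strand identifies the quotient with $\kappa$. If $Z$ or $Z'$ is $\Omega$, then $\rho$ acts on the quotient by lengthening the long strand, which is a bijection between its two summands, while $\rho'$ acts by $u_au_b=0$. The quotient is then the cone of an isomorphism.

The cokernel in (5) is spanned by the diagrams in which the top black letter on the right comes from $x$. It is the cone of an isomorphism for the same reason.
\end{proof}

\subsection{Counting generators}

Consider a single cylinder as in Subsection \ref{ss:bimod}, with points $0,\dots,l$. Call it \emph{nested} if the two markings of gap $i$ bound an arc $J_i\subset S^1$, with $J_1\subset\dots\subset J_l$. Its \emph{slots} are $J_1,\,J_2\setminus J_1,\,\dots,\,S^1\setminus J_l$, numbered from $0$ to $l$.

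\begin{lemma}\label{lem:cyl}
With all variables set to zero, the complex of a nested cylinder is acyclic unless each slot contains exactly one black letter. In that case let $g_0$ join each point $i$ to slot $i$. Then the homology is isomorphic to
\[
\F g_0\otimes\bigotimes_{i=1}^l\big(\F\oplus\F\langle\gamma_i\rangle\big),
\]
where $\gamma_i=(-1,-2)$ if the initial point of $J_i$ is an $X$, and $\gamma_i=(1,2)$ if it is an $O$.
\end{lemma}

\begin{proof}
We induct on $l$, the case $l=0$ being clear. Suppose $J_1$ contains two adjacent black letters. The complex depends only on the cyclic order of the letters, so we may regard all of them as the far word of an even piece, with these two adjacent. Multiplication by their crossing is then a contraction.

So assume $J_1$ contains at most one black letter. Put $\epsilon=0$ on generators with $g(0)\in J_1$, and $\epsilon=1$ on the others. Restore the variables $v$ and $u$ at the initial and final points of $J_1$, and write
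\[
D=\partial+v\Phi+u\Psi+uvH.
\]
The identity $D^2=uv$ says that $\Phi$ and $\Psi$ are chain maps for $\partial$, and that $\Phi\Psi+\Psi\Phi$ is homotopic to $1$. A rectangle counted by $\Phi$ has an arc $[g(j),g(0)]$ which enters $J_1$ and does not leave it. Thus $\Phi$ raises $\epsilon$. Likewise $\Psi$ lowers $\epsilon$, and $\partial$ preserves it. Hence $\Phi$ is an isomorphism from the homology with $\epsilon=0$ to the homology with $\epsilon=1$. Its bidegree is $(-1,0)-\deg v=\gamma_1$.

If $J_1$ has no black letter, the part with $\epsilon=0$ is zero. If it has one, that part is the complex of the nested cylinder obtained by deleting this letter, the point $0$ and the first gap.
\end{proof}

By the \emph{top cup} on $P$ we mean the trivial tangle on $P$ with a cup above it. Top caps, bottom cups and bottom caps are defined in the same way.

\begin{proposition}\label{prop:count}
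Let $\bs,\bt$ be sparse words.
\begin{enumerate}
\item If $\TT$ decomposes a trivial tangle, then $H(C(\bt,\bs))$ is $\F$, in bidegree $(0,0)$, for $\bt=\bs$. It is zero otherwise.
\item If $\TT$ decomposes a top cup, then $H(C(\bt,\bs))$ is one dimensional for $\bt\in\{\bs\omega,\bs\omega'\}$ and zero otherwise. For $\bt=\bs\omega'$ it lies in bidegree $(0,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Delete piece $0$ and column $1$. The segments of each component then form a path which alternates between $O$ and $X$, and which has an $X$ at one end. Apply \eqref{eq:deriv} to its $X$ variables in turn, starting from that end. This shows that every $O$ variable acts on $C$ null-homotopically, by a homotopy linear in all the variables. Since $\widetilde C$ is quasi-isomorphic to the iterated cone of these variables,
\begin{equation}\label{eq:W}
\widetilde C\simeq C\otimes W^{\otimes|\TT|}.
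\end{equation}
The Poincar\'e series of $W$ can be cancelled among spaces of finite type. So by Theorem \ref{thm:PV}, $H(C)$ is independent of the decomposition, and we may take $\TT$ to be a single elementary tangle.

In that case $\widetilde C(\bt,\bs)$ is the complex of the cylinder of column $2$. Its even word is $\bs$, and its odd word is the complement of $\bt$. It is nested: for a straight strand $i$, the arc $J_i$ runs from its odd marking, through the bottoms of the two words, to its even marking.

For the trivial tangle, slot $i$ holds the letters at height $i$ in the two words. Each slot has one black letter exactly when $\bt=\bs$, and then $g_0$ has no crossings. A positive strand contributes the factor $W$ in Lemma \ref{lem:cyl}. A negative strand contributes $\F\oplus\F\langle1,2\rangle$ and the constant $(-1,-2)$, which again gives $W$. Now (1) follows from \eqref{eq:W}.

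For the top cup, the slots below $n$ are as before. Slot $n$ holds the even letter at height $n$ and the odd letters at heights $n$ and $n+2$. Slot $n+1$ holds the odd letter at height $n+1$. Each slot has one black letter exactly when $\bt\in\{\bs\omega,\bs\omega'\}$, and the homology then has dimension $2^{n+1}=2^{|\TT|}$. For $\bt=\bs\omega'$, the only crossing in $g_0$ is with the upper segment of the cup. If that segment is an $O$, the cup contributes $(0,0)$ to the bidegree of $g_0$, and $\gamma_{n+1}=(-1,-2)$. If it is an $X$, the cup contributes $(-1,-2)$, and $\gamma_{n+1}=(1,2)$. In both cases the homology is $W^{\otimes(n+1)}$.
\end{proof}

\subsection{Recognizing trivial tangles, cups and caps}

\begin{proposition}\label{prop:rigid}
If $\TT$ decomposes a trivial tangle, a top cup or a bottom cup, then $\cM(\TT)\simeq\cA$, $\cupb^\up$ or $\cupb^\dn$ respectively, as bimodules. For each sparse $\bs$, the corresponding left modules at $\bs$ are homotopy equivalent.
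\end{proposition}

\begin{proof}
We treat the top cup on $P$. The bottom cup is symmetric. For the trivial tangle the same proof applies, with $\Omega$ replaced by the empty word and $u_au_b$ by $0$.

Specialize $\bM(\TT)$ as follows. On each positive straight strand, set the $X$ variables to zero. Every other component has one $X$ segment in piece $0$, and we identify all of its $X$ variables with the variable of that segment. Call the result $\bM'$. It is a bimodule over $(\bA_{n+2},\bA_n)$, and its generator complex is still $C$. In Lemma \ref{lem:curv}, the terms from a negative straight strand cancel in pairs, and so do all but one of the terms from the cup. Thus $D^2=u_au_b$ on $\bM'$.

\emph{Step 1: the left modules.} Choose a homogeneous splitting $C(-,\bs)=H\oplus C_1\oplus\partial C_1$. For $c\in C$, the difference $Dc-\partial c$ has coefficients of positive total multiplicity. Consider the module endomorphism of $\bM'(-,\bs)$ which fixes $H\oplus C_1$ and sends $\partial c$ to $Dc$ for $c\in C_1$. It is unipotent in each $\Delta$-degree, so it is invertible. Hence $C_1$ and $DC_1$ freely generate a contractible submodule, which is a direct summand as a graded module. It follows that $\bM'(-,\bs)$ is homotopy equivalent to the quotient. The quotient is free on $H$, and its differential is given by a homogeneous matrix $\delta$ with
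\[
d\delta+\delta^2=u_au_b.
\]

Reversing one straight strand changes $M_o$ on the algebra by plus or minus the multiplicity at that strand. So each entry of $\delta$ has well defined multiplicities at $1,\dots,n$. For a diagonal entry they vanish, since it has degree $-1$ for every $M_o$. Such an entry cannot be a nonzero polynomial, because polynomials have even degree. For the trivial tangle this already gives $\delta=0$. For the cup, Proposition \ref{prop:count} leaves two cases.

If $n\notin\bs$, there are generators at $\bs\omega$ and $\bs\omega'$. The diagonal entries are polynomials, so they vanish. The other two entries have product $u_au_b$. Their multiplicities at $1,\dots,n$ are therefore zero, so they are polynomial multiples of $\rho$ and $\rho'$. Since $\rho\rho'=u_au_b$, they equal $\rho$ and $\rho'$. We have recovered $\bs\Omega$.

If $n\in\bs$, there is one generator, at $\bs\omega'$. Then $\delta$ is a polynomial multiple of the transposition $\tau$ of the top two black letters. Since $\tau^2=0$ and $d\tau=u_au_b$, we get $\delta=\tau$. Let $\tau_0$ be the crossing of the two adjacent black letters of $\bs\omega$, so that $\tau=\rho'\tau_0\rho$. From $d\tau_0=1$ and $\tau_0^2=0$, the elements $1+\rho'\tau_0$ and $1+\tau_0\rho$ are chain maps between $(\bs\omega',\tau)$ and $\bs\Omega$. One composite is the identity, and the other is homotopic to the identity by $\tau_0$. We have again recovered $\bs\Omega$.

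Now set to zero the variable at the negative end of the cup, and call the variable at its positive end $U$. Write $\bM$ for the resulting quotient of $\bM'$, and $\bN(x,y)$ for that of $\bA_{n+2}(x,y\Omega)$. We have constructed homogeneous homotopy equivalences
\[
\psi_\bs:\bN(-,\bs)\to\bM(-,\bs).
\]
By Proposition \ref{prop:count}, they have bidegree $(0,0)$. Setting the remaining negative variables to zero gives the last assertion of the proposition.

\emph{Step 2: the right action on homology.} Consider the $\bA_n$-bimodule
\[
Y(x,y)=\bM(x\Omega,y)=\operatorname{Hom}\big(\bN(-,x),\bM(-,y)\big).
\]
The complex $\End(\Omega)$ is free over $\F[U]$ on $1_\omega,1_{\omega'},\rho,\rho'$, and both idempotents have differential $\rho+\rho'$. Its homology is $\mathcal E=\F[U,\theta]/(\theta^2)$, where $\theta=[\rho]$. By Lemma \ref{lem:mackey}(5),
\[
H(Y(x,\bs))=\big(B(x,\bs)\otimes\mathcal E\big)\,\psi_\bs.
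\]
So the rule $\psi_\bs f=\phi(f)\psi_{\bs'}$, for $f\in B(\bs,\bs')$, defines an algebra homomorphism $\phi:B\to B\otimes\mathcal E$.

This homomorphism is $R$-linear. For a negative strand, the left and right actions of its variable on $\bM$ are equal. For a positive strand they are homotopic: sum \eqref{eq:deriv} over the $X$ segments of that strand. None of these lies in an outer piece, so the homotopy commutes with both actions.

Let $f\in B(\bs,\bs')$ move one black letter across the red letter $i$, where $\bs$ and $\bs'$ are sparse, and let $f'$ move it back. Then $\phi(f)\phi(f')=u_i$, which is nonzero in $B(\bs,\bs)$ by Lemma \ref{lem:B}. The space $B(\bs,\bs')\otimes\mathcal E$ is spanned by $f$ times monomials in the $u_j$, $U$ and $\theta$, each of which has $\Delta$-degree $-2$. The same holds for $f'$. Since $\phi(f)$ and $\phi(f')$ are homogeneous, comparing degrees gives $\phi(f)=f$.

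By Lemma \ref{lem:B}, such elements $f$ and the idempotents generate $B$ over $R$. They also connect all sparse words of a given weight. Hence $\phi$ is the inclusion, and the $\psi_\bs$ of a given weight all have the same multidegree. We normalize it to be zero.

\emph{Step 3: lifting to bimodules.} Choose the orientation $o$ for which $u_1,\dots,u_n$ and $U$ are all $X$ variables. On $\bA_n$ the grading $M_o$ is the inversion number, so it is nonnegative. The element $U$ has degree $0$ and $\theta$ has degree $-1$. By Lemma \ref{lem:B} and Step 2, $H(Y)$ vanishes in positive degrees, and in degree $0$ it is the bimodule $B[U]$.

Let $Y'\subset Y$ be spanned by the elements of positive degree and the cycles of degree $0$. It is a sub-bimodule, and $Y'\to B[U]$ is a surjective quasi-isomorphism. Its pullback along $\bA_n\to B\subset B[U]$ is a quasi-isomorphism $Z\to\bA_n$, and $Z$ maps to $Y$. We obtain bimodule maps
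\[
\bN\longleftarrow\bN\otimes_{\bA_n}Z\longrightarrow\bM,
\]
the second being evaluation. The first is a quasi-isomorphism, because $\bN$ is right flat. Choose a cycle $z\in Z(\bs,\bs)$ lifting $1$. Then $-\otimes z$ is a section of the first map at $\bs$, and its composite with the second map is homotopic to $\psi_\bs$. So the second map is a quasi-isomorphism too.

Finally, let $R_-=\F[u_i:P_i=-1]$. Its left and right actions agree on all of these bimodules. Both algebras, as well as $\bM$ and $\bN$, are free over $R_-$. Derived base change along $R_-\to\F$ therefore gives $\cM(\TT)\simeq\cupb^\up$.
\end{proof}

The mirror image of an elementary cap is not an elementary cup, since they lie in pieces of different parity. Caps therefore need one more step.

\begin{proposition}\label{prop:cap}
If $\TT$ decomposes a top cap, then $\cM(\TT,\triv)\simeq\capb^\up\langle0,-1\rangle$. The same holds at the bottom.
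\end{proposition}

\begin{proof}
For a decomposition ending in a trivial tangle or a cap, we have $\cM(x,-)=\bigoplus_\bt C'(x,\bt)\otimes\cA(\bt,-)$, where $C'$ is obtained by deleting the last piece and the last column. The construction of Subsection \ref{ss:bimod} is symmetric under left-right reflection, if the labels $O$ and $X$ are kept. So the reflected proof of Proposition \ref{prop:rigid} applies whenever the following holds:
\begin{itemize}
\item[$(*)$] $H(C'(\bs,\bt))$ is one dimensional for $\bt\in\{\bs\omega,\bs\omega'\}$ and zero otherwise, and for $\bt=\bs\omega'$ it lies in bidegree $(0,-1)$.
\end{itemize}
As in \eqref{eq:W}, setting the variables of $C'$ to zero tensors its homology with one copy of $W$ for each variable.

For the elementary cap $\T$, the complex $C'$ is that of the nested cylinder of column $1$. Its last slot holds the even letter at height $n$ and the odd letters at heights $n$ and $n+2$. For $\bt=\bs\omega'$, the generator $g_0$ has no crossings, and the cap adds the constant $(0,-1)$. Lemma \ref{lem:cyl} gives $(*)$. In particular, $\cM(\T)(\bs,-)$ is homotopy equivalent to $\cA(\bs\Omega,-)\langle0,-1\rangle$.

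Let $L_\bt$ be the left module $C'(-,\bt)$ of the elementary trivial tangle. By the same lemma, its homology is $\F$, at the word $\bt$ and in bidegree $(0,0)$. For the decomposition $(\T,\triv)$ we have
\[
C'(\bs,\bt)=\cM(\T)(\bs,-)\otimes_\cA L_\bt\simeq L_\bt(\bs\Omega)\langle0,-1\rangle.
\]
The multigrading of the trivial tangle gives $L_\bt$ a grading that extends the multiplicity at $a$. The term $\rho+\rho'$ raises it, so it defines a filtration, which is finite in each internal degree. The first page is $H(L_\bt(\bs\omega))\oplus H(L_\bt(\bs\omega'))$, of dimension at most one. This gives $(*)$ for $(\T,\triv)$.

For $(\TT,\triv)$, setting the variables to zero turns $C'(\bs,\bt)$ into $e_\bs A\boxtimes\ctt(\TT)\boxtimes N_\bt$. Here $A$ is the algebra without variables, and $N_\bt$ is a type $D$ structure on one odd piece, independent of $\TT$. It is bounded, since each term of its differential either lowers $\sum_rc_r$, or fixes that sum and raises the inversion number. By Theorem \ref{thm:PV}, $H(C')$ is independent of $\TT$. So $(*)$ holds in general.
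\end{proof}

\subsection{A completed tensor product}

The type $D$ structure of $\ctm$ need not be bounded, so we cannot assume that gluing computes the derived tensor product. We use a completion instead.

Let $\bv$ be the set of $O$ variables in piece $1$ of $\TT$. For a right module $N$, let $N\mathbin{\hat\otimes}\cM(\TT)$ be the $\bv$-adic completion of $N\otimes_\cA\cM(\TT)$, taken in each bidegree. Put $\Theta=\cM(\triv)$. For a right module $N$ and a left module $N'$, let $N\star N'$ be the $\bv$-adic completion of
\[
N\otimes_\cA\Theta\otimes_\cA N'=\bigoplus_{\bt,\bs}N(\bt)\otimes Q(\bt,\bs)[\bv]\otimes N'(\bs).
\]
Here $Q$ is the finite dimensional span of the diagrams in the odd piece. Neither completion has any effect on modules that are bounded above in internal degree.

Call a map of bimodules a \emph{left equivalence} if it is a homotopy equivalence of left modules at every right-hand word.

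\begin{lemma}\label{lem:exact}
The functor $-\mathbin{\hat\otimes}\cM(\TT)$ preserves quasi-isomorphisms and left equivalences. The product $\star$ preserves quasi-isomorphisms in each variable, and $\cA\star-$ sends quasi-isomorphisms to left equivalences.
\end{lemma}

\begin{proof}
Filter by
\[
\varphi=2(\text{degree in }\bv)-\sum_rc_r(\sigma_1).
\]
This filtration is bounded below and complete. The operator $d_1$ preserves $\varphi$, and the transpose of multiplication by $\beta$ raises $\varphi$ by the total multiplicity of $\beta$. Every gap of column $1$ contains a segment of piece $1$, so $\mu_1$ strictly raises $\varphi$. The operator $\mu_2$ does not lower $\varphi$, and for $\Theta$ it also strictly raises it.

Apply the functor to the cone of the given map. Its components are contractible as complexes, or as left modules in the case of a left equivalence. Extend such contractions by the identity on the other tensor factors, to obtain $h$. Then $Dh+hD=1+\eta$, where the chain map $\eta$ strictly raises $\varphi$. By completeness $1+\eta$ is invertible, so the complex is contractible. In the two assertions about left equivalences, $h$ is a map of left modules.
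\end{proof}

\begin{lemma}\label{lem:star}
Consider modules and bimodules whose components have homology of finite type.
\begin{enumerate}
\item The homology of $N\star N'$ has finite type. Its Euler characteristic is $\LL$-bilinear in those of the $N(\bt)$ and the $N'(\bs)$.
\item The product $\star$ is associative up to natural isomorphism.
\item If the derived tensor product of $N$ and $N'$ has homology bounded above in internal degree, it is naturally isomorphic to $N\star N'$. In particular, $\cA$ is a unit for $\star$.
\item $\cM(\TT,\TT')\simeq\cM(\TT)\star\cM(\TT')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotients of the filtration $\varphi$ are sums of tensor products of complexes $N(\bt)\otimes Q_i\otimes N'(\bs)$. Each $Q_i$ is finite dimensional, and its internal degrees tend to $-\infty$ with $i$. Given $j$, the quotients with large $i$ are thus acyclic in internal degrees $\ge j$. By completeness, so is a sufficiently deep step of the filtration. This proves (1).

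For (2), both bracketings map to the completion of $N\otimes\Theta\otimes N'\otimes\Theta\otimes N''$ in both sets of variables. Fix an internal degree. Apply the argument for (1) to the outer filtration and then to the inner one. It shows that dividing any of these three complexes by deep steps of both filtrations leaves its homology in that degree unchanged. The three quotients are equal.

For (3), take $N$ and $N'$ cofibrant. Since $\Theta\simeq\cA$ by Proposition \ref{prop:rigid}, the complex $Y=N\otimes\Theta\otimes N'$ computes the derived tensor product. It is free over $\F[\bv]$, and its homology is bounded above. The quotient $Y/(v^r:v\in\bv)$ is an iterated cone. Hence the map from $Y$ to it is an isomorphism on homology in any fixed internal degree, once $r$ is large. Passing to the limit over this tower of surjections gives $Y\simeq N\star N'$.

Finally, by (3) and Lemma \ref{lem:exact},
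\[
\cM(\TT)\star\cM(\TT')=(\cM(\TT)\star\cA)\mathbin{\hat\otimes}\cM(\TT')\simeq\cM(\TT)\mathbin{\hat\otimes}\cM(\TT')=\cM(\TT,\TT').\qedhere
\]
\end{proof}

In particular $\cM(\TT,\triv)=\cM(\TT)\star\cA\simeq\cM(\TT)$, so the trivial tangle can be dropped from Proposition \ref{prop:cap}.

\subsection{Invariance}\label{ss:inv}

\begin{proof}[Proof of Theorem A]
We first show that $\cM(\TT)\simeq\cM(\TT')$. By \cite[Section 2.2]{PV}, the two decompositions are related by Reidemeister moves, zig-zag moves, slides of a crossing over a cup or cap, insertions of trivial tangles, and interchanges of two vertically stacked elementary tangles. By Lemma \ref{lem:star}(4), it suffices to compare the two sides of one move.

Apart from an interchange of two cups or caps, each move concerns a tangle isotopic to $\beta$, to $\beta\circ(\text{top cup})$, or to $(\text{top cap})\circ\beta$, for some braid $\beta$. Fix decompositions of $\beta$ and $\beta^{-1}$. In the first two cases, any decomposition $\TT$ of the tangle satisfies
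\[
\cM(\TT)\simeq\cM(\beta,\beta^{-1})\star\cM(\TT)\simeq\cM(\beta)\star\cM(\beta^{-1},\TT).
\]
By Proposition \ref{prop:rigid}, the last factor is $\cA$ or $\cupb^\up$, independently of $\TT$. The third case is the same, with the braids on the right and Proposition \ref{prop:cap}.

Now consider an interchange in which each of the two tangles is a cup or a cap. Using only its own strands, rewrite the lower one as a product of crossings and one bottom cup or cap. Rewrite the upper one as a product of crossings and one top cup or cap. By the previous paragraph, this does not change the bimodule on either side of the move. Interchange the factors one pair at a time. The interchanges that involve a crossing have been dealt with. The remaining one is Lemma \ref{lem:mackey}(2), by Propositions \ref{prop:rigid} and \ref{prop:cap} and Lemma \ref{lem:star}(3).

It remains to upgrade this to a type $\mathit{DA}$ homotopy equivalence. Applying $\cA\star-$ joins $\cM(\triv,\TT)$ to $\cM(\triv,\TT')$ by a chain of left equivalences. Choose a cofibrant bimodule $Z$ with quasi-isomorphisms $\Theta\leftarrow Z\to\cA$. By the last assertion of Proposition \ref{prop:rigid}, all the left modules involved are homotopy equivalent to cofibrant ones, so these two maps are left equivalences. Applying $-\mathbin{\hat\otimes}\cM(\TT)$ to them joins $\cM(\triv,\TT)$ to $\cM(\TT)$ by left equivalences. The same holds for $\TT'$.

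Restrict to sparse words. Type $\mathit{DA}$ morphisms from $\ctm(\TT)$ to $\ctm(\TT')$ are the same as $A_\infty$ transformations between the dg functors $\bs\mapsto\cM(\TT)(-,\bs)$ and $\bs\mapsto\cM(\TT')(-,\bs)$. A natural transformation that is a homotopy equivalence on each object has an $A_\infty$ homotopy inverse \cite[Chapter 1]{Sei}. Our chain of left equivalences therefore gives the required homotopy equivalence. The chain $\Theta\leftarrow Z\to\cA$ gives the statement about trivial tangles.
\end{proof}

We can now define
\[
\CT(\T)=\cM(\TT)\star-:\ \cD(\partial^1\T)\to\cD(-\partial^0\T).
\]
By Lemma \ref{lem:star} and the proof above, this exact functor depends only on the isotopy class of $\T$, and it respects identities and composition.

\subsection{The functors $\sE$ and $\sF$}\label{ss:EF}

By \eqref{eq:shuffle}, tensoring with $E^\up,F^\up,E^\dn$ or $F^\dn$ preserves finite type homology. So these four bimodules act on $\cD(P)$, and for them $\star$ agrees with $\otimes$.

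\begin{proposition}\label{prop:comm}
Each of $E^\up,F^\up,E^\dn,F^\dn$ commutes with every $\CT(\T)$.
\end{proposition}

\begin{proof}
A crossing in an even piece has bimodule $\Theta\otimes X_i=\cA\star X_i\simeq X_i$, up to a shift independent of the weight. Lemma \ref{lem:mackey}(4) applies to it. The other crossings are inverse to these, by Theorem A. Every tangle is isotopic to a product of crossings, top cups and top caps. So Lemma \ref{lem:mackey}(2) gives the result for $E^\dn$ and $F^\dn$. Using bottom cups and caps gives it for $E^\up$ and $F^\up$.
\end{proof}

Since $(F^\dn N)(x)=N(\bl x)$, the category $\cC(P)$ is the kernel of $F^\dn$. By Proposition \ref{prop:comm}, the tangle functors restrict to these kernels. This proves the first paragraph of Theorem B.

Put $\pi=F^\dn E^\dn$. By Lemma \ref{lem:mackey}(3), we have $F^\dn\pi\cong0$ and $\pi E^\dn\cong0$, and there is a triangle
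\begin{equation}\label{eq:pi}
E^\dn F^\dn\to\id\to\pi\xrightarrow{+1}.
\end{equation}
Thus $\pi$ is a retraction of $\cD(P)$ onto $\cC(P)$. On $\cC(P)$ we define
\[
\sE=\pi E^\up,\qquad \sF=F^\up,\qquad G=\pi F^\up E^\up.
\]
The functor $\sF$ preserves $\cC(P)$ because $F^\up$ commutes with $F^\dn$.

\begin{proposition}\label{prop:rel}
These functors satisfy the isomorphisms and fit into the triangles of Theorem C.
\end{proposition}

\begin{proof}
They commute with the tangle functors by Proposition \ref{prop:comm}, and $\sF^2\cong0$ by Lemma \ref{lem:mackey}(3). Since $\pi E^\up E^\dn\cong\pi E^\dn E^\up\cong0$, the triangle \eqref{eq:pi} gives $\pi E^\up\pi\cong\pi E^\up$. Hence $\sE^2\cong\pi E^\up E^\up\cong0$.

Applying $\pi$ to the triangle $E^\up F^\up\to\id\to F^\up E^\up$ gives the first triangle of the theorem. Inserting \eqref{eq:pi} between $\pi F^\up$ and $E^\up$ gives
\[
(\pi F^\up E^\dn)(F^\dn E^\up)\to G\to\sF\sE\xrightarrow{+1}.
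\]
By Lemma \ref{lem:mackey}(2), $F^\dn E^\up\cong\kappa$ on the kernel of $F^\dn$, and $\pi F^\up E^\dn\cong\kappa\pi$. So the first term is $\kappa^2$. In weight $k$ it is the shift $\langle2(k-n_+),-2\nu\rangle$, which acts on $K_0$ by $q^{-2\nu}$.
\end{proof}

\subsection{The action on the Grothendieck group}\label{ss:K0}

Write $\cP_\bs=\cA(-,\bs)$.

\begin{proposition}\label{prop:K0}
The classes $[\cP_\bs]$, for $\bs\subseteq[n]$, form an $\LL$-basis of $K_0(\cD(P))$. The map $\iota_0:[\cP_\bs]\mapsto\hat\ell_{[n]\setminus\bs}$ intertwines $[\CT(\T)]$ with $q^{(m-n)/2}\RT(\T)\otimes\id$.
\end{proposition}

\begin{proof}
Let $N\in\cD(P)$. The $n_-$ variables in $\bv$ act on $\cA\star N\simeq N$ as a regular sequence. The quotient by them has a finite filtration, given by $\varphi$, whose pieces are sums of modules $\cP_\bt$ tensored with complexes with finite type homology. So $(1-q^{-2})^{n_-}[N]$ lies in the span of the $[\cP_\bt]$, and hence so does $[N]$.

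The Euler characteristics of the $N(\bs)$ define a map $\chi:K_0(\cD(P))\to\LL^{2^{n+1}}$. It is onto, as the one dimensional $A^-(P)$-modules show. Since the source has $2^{n+1}$ generators, these form a basis and $\chi$ is an isomorphism.

By Lemma \ref{lem:star}(1), $[\CT(\T)]$ is $\LL$-linear. It sends $[\cP_\bs]$ to the class of $\cM(\TT)(-,\bs)$. Applying $\chi$ shows that this class is
\[
\sum_\bt\chi(C(\bt,\bs))\,[\cP_\bt]=(1-q^{-2})^{-|\TT|}\sum_\bt\chi(\widetilde C(\bt,\bs))\,[\cP_\bt].
\]
Theorem \ref{thm:EPV} completes the proof.
\end{proof}

\begin{proof}[End of the proofs of Theorems B and C]
The retraction $\pi$ identifies $K_0(\cC(P))$ with the image of the idempotent $[\pi]=1-[E^\dn][F^\dn]$. The kernel of $[\pi]$ is the image of $[E^\dn]$, which is spanned by the $[\cP_\bs]$ with $0\in\bs$. Hence the classes $[\pi\cP_\bs]$, for $\bs\subseteq\{1,\dots,n\}$, form a basis of $K_0(\cC(P))$.

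Define $\iota=\mathrm{pr}\circ\iota_0\circ[E^\dn]$. Since $[E^\dn][\pi]=[E^\dn]$, we have
\[
\iota[\pi\cP_\bs]=\ell_I,\qquad I=\{1,\dots,n\}\setminus\bs.
\]
So $\iota$ becomes an isomorphism onto $V_P$ after extending scalars. By Propositions \ref{prop:comm} and \ref{prop:K0}, it intertwines $[\CT(\T)]$ with $q^{(m-n)/2}\RT(\T)$.

Next we compute $[\sE]$. We have $\sE\pi\cP_\bs\cong\pi E^\up\cP_\bs$. Thus $[\sE]$ sends $\ell_I$ to $\ell_{I\setminus\{n\}}$ if $n\in I$, and to zero otherwise. Since $(-1)^{|I|}\varepsilon_n=(-1)^h$, equation \eqref{eq:ell} gives
\begin{equation}\label{eq:E}
[\sE]\,\ell_I=(-1)^hE\,\ell_I.
\end{equation}

For $[\sF]$, the triangle \eqref{eq:pi} and the isomorphism $\pi F^\up E^\dn\cong\kappa\pi$ give
\[
[\sF][\pi]=[\pi][F^\up]-[\kappa][\pi][F^\dn].
\]
A black strand that crosses the red strands $1,\dots,j$ contributes $\zeta_j=(-1)^j\varepsilon_jq^{-\nu_j}$ to the Euler characteristic. Let $k=|\bs|$ and $a_j=\#\{i\in\bs:i>j\}$. The filtration \eqref{eq:shuffle} gives
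\[
[F^\up\cP_\bs]=\sum_{j\in\bs}(-1)^{a_j}\zeta_n\zeta_j^{-1}[\cP_{\bs\setminus j}],\qquad
[F^\dn\cP_\bs]=\sum_{j\in\bs}(-1)^{k-1-a_j}\zeta_j[\cP_{\bs\setminus j}].
\]
In weight $k-1$ we have $[\kappa]=(-1)^{k-1}\zeta_n$. So the coefficient of $\ell_{I\cup\{j\}}$ in $[\sF]\ell_I$ is
\[
(-1)^{a_j}\zeta_n(\zeta_j^{-1}-\zeta_j)=(-1)^{n-j-a_j}\,\varepsilon_nq^{-\nu}(q-q^{-1})\,\varepsilon_j[\nu_j]_q.
\]
Also $\ell_I\wedge\ell_j=(-1)^{n-j-a_j}\ell_{I\cup\{j\}}$. By \eqref{eq:ell},
\begin{equation}\label{eq:F}
[\sF]\,\ell_I=-\varepsilon_nq^{-\nu}(q-q^{-1})\,\ell_I\wedge\ell_F=(-1)^{h+1}(q-q^{-1})K^{-1}F\,\ell_I.
\end{equation}

Finally, multiply $\iota$ by $q^{-n_-}(-1)^{h(h+1)/2}$ on each weight space. The numbers of minus signs at the two ends of a tangle differ by $(m-n)/2$, and tangle maps preserve $h$. So the factor $q^{(m-n)/2}$ disappears, and $[\CT(\T)]=\RT(\T)$. The operator $E$ lowers $h$ by one and $F$ raises it by one. So the signs in \eqref{eq:E} and \eqref{eq:F} disappear as well. Together with Proposition \ref{prop:rel}, this proves both theorems.
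\end{proof}

\end{document}
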